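\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
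\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{The support of newforms and oldforms in cuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the vectors fixed by a congruence subgroup in the Bushnell--Kutzko model of a complex or $\ell$-modular cuspidal representation of $\GL_n(F)$. The subgroups include those of Jacquet--Piatetski-Shapiro--Shalika, of Atobe--Kondo--Yasuda and of Moy--Prasad. A single elliptic matrix determines, at every level, which double cosets carry fixed vectors and how many each one carries. We prove this for all cuspidal representations when $p>n$, and for all twists of depth zero and minimax representations when $p$ is arbitrary. We also show that over every $F$ there is a cuspidal representation for which no description of this kind exists.
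\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Newforms and oldforms}
Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\fo$, maximal ideal $\fp=(\varpi)$ and residue characteristic $p$. Put $G=\GL_n(F)$, with $n\geqslant2$. Local newform theory \cite{Cas,JPSS,Jac,Mat} studies the groups $K_n(m)$ of matrices in $\GL_n(\fo)$ whose last row is congruent to $(0,\dots,0,1)$ modulo $\fp^m$. A generic complex representation $\pi$ first has fixed vectors when $m$ reaches its conductor $c(\pi)$, and they then form a line. The fixed vectors for larger $m$, the oldforms, were counted by Reeder \cite{Ree}. To treat non-generic representations, Atobe, Kondo and Yasuda \cite{AKY} introduced the larger family
\[
K_\mu=\GL_n(\fo)\cap(1+\fk_\mu),\qquad \fk_\mu=\diag(\varpi^{\mu_1},\dots,\varpi^{\mu_n})\M_n(\fo),\qquad 0\leqslant\mu_1\leqslant\dots\leqslant\mu_n .
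\]
More generally, we call a proper open right ideal $\fk$ of a hereditary order $\mathfrak A\subset\M_n(F)$ a \emph{level}, and we put
\[
K(\fk)=\mathfrak A^\times\cap(1+\fk),\qquad \fk^*=\{Y\in\M_n(F):\tr(Y\fk)\subseteq\fp\}.
\]
The groups $K(\fk)$ include all $K_\mu$ with $\mu\neq0$ and all Moy--Prasad groups of positive depth.

\subsubsection*{Cuspidal representations}
Fix an algebraically closed coefficient field $R$ of characteristic $\ell\neq p$, possibly zero. By \cite{BK,Vig}, a cuspidal $R$-representation of $G$ has a model $\pi=\ind_{\bJ}^G\bl$, where $\bJ$ is open and compact modulo the centre. We write $J$ for the maximal compact subgroup of $\bJ$. For a compact open subgroup $K$ we have
\[
\pi^K=\bigoplus_{g\in\bJ\backslash G/K}\pi^K[g],
\]
where $\pi^K[g]$ is the space of $K$-fixed functions supported on $\bJ gK$. We ask the following.
\begin{enumerate}
\item Which of the spaces $\pi^K[g]$ are non-zero?
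\item What are their dimensions, and do these depend on $R$?
\item Does one kind of answer serve for every cuspidal representation?
\end{enumerate}

The answers in the literature concern $K_n(m)$ and special families. Reeder \cite{Ree} treated complex representations of depth zero, and Knightly and Li \cite{KL} found the newform of a simple supercuspidal representation. The closest work is that of Girsch and Kurinczuk \cite{GK}. For depth zero $R$-representations they find every non-zero summand of $\pi^{K_n(m)}$, and for minimax $R$-representations of integral depth they find the summand containing the newform. In both cases they express the newform as an average of the Bessel vector of \cite{PS}. Groutides \cite{Gro} has inverted these averaging formulae, for the same two families.

\subsubsection*{Our results}
We answer the first two questions at every level. In the statement, $\vol$ is an additive Haar measure on $\M_n(F)$.

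\begin{thmA}[Proposition \ref{modl}, Theorem \ref{main}, Corollary \ref{old}]
Let $\pi=\ind_\bJ^G\bl$ be a cuspidal $R$-representation of depth $d$. Suppose that $p>n$, or that $\pi$ is a character twist of a depth zero or minimax representation. There is an explicit $\alpha\in\M_n(F)$, generating a field of degree $n$, such that the following hold for every level $\fk$, with $K=K(\fk)$, and every $g\in G$.
\begin{enumerate}
\item (Support) $\pi^K[g]\neq0$ if and only if $h^{-1}\alpha h\in\fk^*$ for some $h\in\bJ gK$.
\item (Multiplicities)
\[
\dim_R\pi^K[g]=\dim(\bl)\,\frac{\vol(\fk)}{\vol(J)}\;\#\{hK\subseteq JgK: h^{-1}\alpha h\in\fk^*\}.
\]
\item (Averaging) $\pi^K[g]$ consists of the integrals $\int_K\pi(ug^{-1})f\,du$, where $f\in\pi$ is supported on $\bJ$ and $du$ is an $R$-Haar measure.
\item (Newforms and oldforms) Choose a basis in which $\alpha$ is a companion matrix. The double cosets which carry $K_n(m)$-fixed vectors are those of the matrices
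\[
\diag(\varpi^{a_1},\dots,\varpi^{a_{n-1}},1),\qquad m-nd>a_1>\dots>a_{n-1}>0 .
\]
They are distinct, and each carries exactly one line. In particular the newform is supported on $\bJ\Sigma_nK_n(n+nd)$, where $\Sigma_n=\diag(\varpi^{n-1},\dots,\varpi,1)$.
\end{enumerate}
\end{thmA}

For $\fk=\fk_\mu$, the condition on $h$ says that the lattices $L=h\fo^n$ and $L'=h(\bigoplus\fp^{\mu_i})$ satisfy $\alpha L'\subseteq\fp L$. When $n$ is prime, Theorem A covers every cuspidal representation for every $p$. Part (4) extends the existence, uniqueness and support statements of \cite[Theorems 4.1 and 6.5]{GK}. It also confirms the double coset proposed at the end of \cite[\S6]{GK} for minimax representations of non-integral depth. Unlike \cite{GK}, we do not single out a Bessel vector in part (3).

The model for Theorem A is the orbit method. If $F$ has characteristic zero and $p$ is large in terms of $n$ and the ramification of $F$, then the logarithm turns characters of types, on pro-$p$ subgroups, into Fourier transforms of orbits \cite{HowK,Mur}. In our generality there is no logarithm, and $K$ need not be a pro-$p$ group. We use instead that $Yx$ is topologically nilpotent for all $Y\in\fk^*$ and $x\in\fk$. This brings the relevant eigenvalues on $J\cap K$ so close to $1$ that a truncated logarithm suffices.

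One would like to remove the hypothesis from Theorem A. This is impossible, even if the $\bJ$-conjugacy class of $\alpha$ is replaced by an arbitrary set of matrices.

\begin{thmB}[Theorem \ref{counter}]
For every $F$ and $R$ there are an integer $n$ prime to $p$ and a cuspidal $R$-representation $\pi=\ind_\bJ^G\bl$ of $\GL_n(F)$ such that no subset $\Omega\subseteq\M_n(F)$ satisfies
\[
\pi^{K_\mu}[g]\neq0\iff g^{-1}\Omega g\cap\fk_\mu^*\neq\emptyset\qquad\text{for all }\mu\neq0\text{ and }g\in G .
\]
\end{thmB}

By Theorem A such an $n$ exceeds $p$. We do not determine the least one.

\section{Notation}

\subsection{Smooth representations and lattices}
All representations are smooth. Put $A=\M_n(F)$. We extend the valuation $v$ of $F$, with $v(\varpi)=1$, to an algebraic closure $\overline F$. For a matrix $x$, we write $\nu(x)$ for the least valuation of an eigenvalue. We fix a character $\psi:F\to R^\times$ trivial on $\fp$ and not on $\fo$. The dual $\mathfrak L^*$ of a lattice $\mathfrak L\subset A$ is defined as for levels, so it is the annihilator of $\mathfrak L$ under $\psi(\tr(xy))$. The measure $\vol$ restricts to a Haar measure on each compact open subgroup of $G$.

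Let $\fk\subset\mathfrak A$ be a level. Its conjugates are levels, and $K(\fk)$ normalizes $\fk$. No element of $\fk$ is a unit of $\mathfrak A$. Moreover $\fk^*\fk$ lies in $\mathfrak A^*$, which is the radical of $\mathfrak A$. Hence
\begin{equation}\label{level}
\nu(x)\geqslant0,\qquad\det x\in\fp,\qquad \nu(Yx)>0\qquad(x\in\fk,\ Y\in\fk^*).
\end{equation}

\subsection{Finite general linear groups}
We need a form of Springer's hypothesis \cite{Kaz} for general linear groups, and include the short proof. Let $\mathbb F$ be a finite field with a non-trivial additive character $\overline\psi$. Let $\tau$ be an irreducible cuspidal complex representation of $\GL_k(\mathbb F)$, and extend its character $\chi_\tau$ by zero to $\M_k(\mathbb F)$.

\begin{lemma}\label{finite}
Let $\mathcal C\subset\M_k(\mathbb F)$ be a conjugacy class with irreducible characteristic polynomial. For singular $X\in\M_k(\mathbb F)$,
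\[
\frac{\chi_\tau(1+X)}{\dim\tau}=\frac1{|\mathcal C|}\sum_{C\in\mathcal C}\overline\psi(\tr CX),
\]
and both sides vanish unless $X$ is nilpotent.
\end{lemma}

\begin{proof}
Each side is a class function $f$ on $\M_k(\mathbb F)$ with $f(0)=1$. If $X$ lies in a proper parabolic subalgebra with nilradical $\mathfrak u$, then $f$ sums to zero over $X+\mathfrak u$. On the left this is cuspidality, and on the right it holds because $\mathcal C$ meets no proper parabolic subalgebra. These properties determine $f$ on singular matrices, as follows.

If $X$ is singular and not nilpotent, its Fitting decomposition gives a parabolic subalgebra for which all elements of $X+\mathfrak u$ are conjugate. So $f(X)=0$. If $X\neq0$ is nilpotent, use the flag $(\ker X^j)_j$. Then $X\in\mathfrak u$, and an element of $\mathfrak u$ is either conjugate to $X$ or has a larger value of $\sum_{j\leqslant k}\dim\ker X^j$. Descending induction determines $f(X)$.
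\end{proof}

\section{Fixed vectors in cuspidal representations}

\subsection{Types}\label{types}
We recall the following from \cite[Chapters 3, 5, 6 and 8]{BK} and \cite[III.4--5]{Vig}. Every cuspidal $R$-representation is $\ind_\bJ^G\bl$ with $\bJ=E^\times J$, where $E=F[\beta]\subset A$ is a field and $J=\fj^\times$ for an order $\fj$. The radical $\fj^1$ of $\fj$ has quotient $\M_k(\mathbb F)$, where $k=n/[E:F]$ and $\mathbb F$ is the residue field of $E$. We write $x\mapsto\overline x$ for the quotient map. There is a further ideal $\fh^1\subseteq\fj^1$, and we put $J^1=1+\fj^1$, $H^1=1+\fh^1$ and $W=\fj^1/\fh^1$. The restriction $\lambda=\bl|_J$ is $\kappa\otimes\tau$, where:
\begin{enumerate}
\item[(T1)] $\kappa|_{H^1}$ is a multiple of a simple character $\theta$. The pairing $\theta([1+y,1+w])=\psi(\tr\beta[y,w])$ is non-degenerate on $W$, and $\kappa|_{J^1}$ is the corresponding Heisenberg representation, of dimension $|W|^{1/2}$.
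\item[(T2)] Every element of $G$ commuting with $E$ intertwines $\kappa$.
\item[(T3)] $\tau$ is inflated from an irreducible cuspidal representation of $\GL_k(\mathbb F)$.
\end{enumerate}
If $\ell>0$, then $\kappa$ and $\tau$ are reductions of $\overline{\mathbb Q}_\ell$-representations with the same properties. If $\ell=0$, they are defined over $\overline{\mathbb Q}$. Either way we obtain a complex type $\widetilde\lambda=\widetilde\kappa\otimes\widetilde\tau$ on $J$, which we call a lift of $\lambda$. Characters of $p$-power order, and $\psi$, are lifted along with it.

Evaluation at $g$ gives the Mackey isomorphism
\begin{equation}\label{mackey}
\pi^K[g]\simeq\lambda^{J\cap gKg^{-1}}.
\end{equation}
For any level $\fk$ and $x\in\fk\cap\fj$, the matrix $\overline x$ is singular, by \eqref{level}.

\subsection{Fixed vectors modulo $\ell$}
The next result needs no hypothesis on $p$ or $\pi$.

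\begin{proposition}\label{modl}
Let $K=K(\fk)$ for a level $\fk$, and put $S=J\cap gKg^{-1}$. Then $\dim_R\lambda^S=\dim_{\mathbb C}\widetilde\lambda^S$. Moreover, $\pi^K[g]$ consists of the integrals $\int_K\pi(ug^{-1})f\,du$ with $f$ supported on $\bJ$.
\end{proposition}

\begin{proof}
Conjugating $\fk$, we may take $g=1$. Let $S_0$ be an open normal pro-$p$ subgroup of $S$ acting trivially on $\lambda$. We claim that $\lambda$ is projective over $R[S/S_0]$.

We may suppose $\ell>0$. Let $Q$ be a Sylow $\ell$-subgroup of $S$. It is finite and embeds in $\GL_k(\mathbb F)$. The element $e=|Q|^{-1}\sum_{u\in Q}u$ lies in $1+\fk\cap\fj$, so $\overline e\neq0$. The rows of $\overline e$ are fixed by $Q$, so $Q$ maps into a conjugate of the mirabolic subgroup. On the mirabolic subgroup, $\tau$ is induced from a character of a $p$-group \cite[III.1]{Vig}. Hence $\tau$, and therefore $\kappa\otimes\tau$, is free over $R[Q]$. This proves the claim.

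A lattice with projective reduction is projective, and the invariants of a projective module commute with reduction. This gives the equality of dimensions. The invariants of a projective module are also the image of $\sum_{u\in S/S_0}u$. Up to a non-zero scalar, this operator takes $f(1)$ to the value of the integral at $1$.
\end{proof}

\subsection{The element $\alpha$}\label{data}
The types that we use are described by a tower of fields
\[
F=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_s=E\subseteq E_{s+1},
\]
with $E_{s+1}/E$ unramified of degree $k$, and by rational numbers $r_1>\dots>r_s>r_{s+1}=0$. For $1\leqslant i\leqslant s$ there is a generator $\beta_i$ of $E_i/E_{i-1}$, minimal over $E_{i-1}$, with $v(\beta_i)=-r_i$. We identify $F^n$ with $E_{s+1}$ and put
\[
\fa_t=\{a\in A:v(aw)\geqslant v(w)+t\text{ for all }w\},\qquad B_i=\End_{E_i}(E_{s+1}),\qquad \fb_{i,t}=B_i\cap\fa_t .
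\]
A subscript $t+$ means the union over all $t'>t$. Thus $\fa_t^*=\fa_{(-t)+}$. Put
\[
\fj_t=\sum_{i=0}^s\fb_{i,\,t+r_{i+1}/2},\qquad\rho=r_1/2 .
\]
Then $\fj=\fj_0$, $\fj^1=\fj\cap\fa_{0+}$ and $\fh^1=\fj_{0+}$.

There is also a character $\phi_0$ of $1+\fp$, which records the twist. If it is trivial, we put $r_0=r_1$ and $\beta_0=0$. Otherwise it has depth $r_0>r_1$, and we choose $\beta_0\in F$ with $\phi_0(1+u)=\psi(\beta_0u)$ for $v(u)>r_0/2$. The depth of $\pi$ is $d=r_0$. We distinguish three cases.
\begin{enumerate}
\item[(a)] \emph{Twists of depth zero representations.} Here $s=0$ and $\theta=\phi_0\circ\det$.
\item[(b)] \emph{Twists of minimax representations} \cite[\S6]{GK}. Here $s=k=1$, the extension $E/F$ may be wild or inseparable, and $\theta(1+x)=\phi_0(\det(1+x))\psi(\tr\beta_1x)$ for $x\in\fa_{\rho+}$.
\item[(c)] \emph{Tame representations.} Here $s\geqslant1$ and $E/F$ is tamely ramified. For $1\leqslant i\leqslant s$ there is a character $\phi_i$ of $1+\fp_{E_i}$ with $\phi_i(1+u)=\psi(\Tr_{E_i/F}\beta_iu)$ for $v(u)>r_i/2$, and
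\begin{equation}\label{product}
\theta(h)=\prod_{i=0}^s\phi_i({\det}_{B_i}\pr_ih)\qquad(h\in H^1).
\end{equation}
The map $\pr_i:A\to B_i$ is the orthogonal projection for the trace form. It is a $B_i$-bimodule map preserving each $\fa_t$.
\end{enumerate}
All data as in (c) come from cuspidal representations. If $p>n$, every cuspidal representation falls under (a) or (c). This is Howe's construction and factorization \cite{HowT,Moy}; see \cite[\S2]{BH} for its relation with simple characters.

Until Section \ref{small}, we assume $p>n$ in case (c). We put $\lg x=x$ in cases (a) and (b), and
\[
\lg x=\sum_{j=1}^{p-1}(-1)^{j-1}x^j/j\qquad\text{in case (c)}.
\]
In case (c), $\lg(u+u'+uu')-\lg u-\lg u'$ has only terms of degree at least $p$. So whenever $\phi_i\neq1$ we can, and do, refine the choice of $\beta_i$ so that
\begin{equation}\label{refine}
\phi_i(1+u)=\psi(\Tr_{E_i/F}\beta_i\lg u)\qquad(u\in E_i,\ v(u)>r_i/p).
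\end{equation}
If $k>1$, let $\beta_{s+1}$ be a unit of $E_{s+1}$ which generates its residue field over $\mathbb F$. If $k=1$, put $\beta_{s+1}=0$. We may take $\beta=\beta_0+\dots+\beta_s$ in (T1), and we define
\[
\alpha=\beta+\beta_{s+1}.
\]
Then $v(\alpha)=-d$ and $F[\alpha]=E_{s+1}$. Indeed, in case (c), two embeddings of $E_{s+1}$ which first differ on $E_i$ differ on $\alpha$ by an element of valuation $-r_i$. In all three cases
\begin{equation}\label{top}
\theta(1+x)=\phi_0(\det(1+x))\,\psi(\tr(\alpha-\beta_0)x)\qquad(x\in\fa_{\rho+}).
\end{equation}

We record some estimates. The definitions give $\fj_t\fj_{t'}\subseteq\fj_{t+t'}$ and $\fj^1\fj^1\subseteq\fh^1$. Let $y\in\fb_{i,t+r_{i+1}/2}$ and $x\in\fb_{i',t'+r_{i'+1}/2}$. As $y$ commutes with $\beta_0,\dots,\beta_i$, we have $[\alpha,y]\in\fa_{t-r_{i+1}/2}$. Using this for both $x$ and $y$ gives
\begin{equation}\label{pairing}
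v(\tr\alpha[x,y])\geqslant t+t'+\tfrac12|r_{i+1}-r_{i'+1}|.
\end{equation}
The same holds with $\beta$ in place of $\alpha$. We also get $[\alpha,\fj]\subseteq\fa_{-\rho}$, so conjugation by $J$ preserves $\alpha+\fa_{-\rho}$.

\section{Supports and multiplicities at every level}

This section is devoted to the following theorem.

\begin{thm}\label{main}
Let $\pi$ and $\alpha$ be as in Section \ref{data}, let $\fk$ be a level, and put $K=K(\fk)$. For all $g\in G$,
\[
\dim_R\pi^K[g]=\dim(\lambda)\,\frac{\vol(\fk)}{\vol(J)}\;\#\{hK\subseteq JgK: h^{-1}\alpha h\in\fk^*\}.
\]
In particular, $\pi^K[g]\neq0$ if and only if $h^{-1}\alpha h\in\fk^*$ for some $h\in\bJ gK$.
\end{thm}

The second assertion follows from the first, because $\bJ=E^\times J$ and $E$ commutes with $\alpha$. By \eqref{mackey} and Proposition \ref{modl} we may take $R=\mathbb C$. Replacing $\fk$ by $g\fk g^{-1}$, we may also take $g=1$.

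\subsection{A necessary condition}
Consider the following condition, which is unchanged when $\fk$ is conjugated by $J$:
\begin{equation}\tag{$*$}\label{star}
\fk^*\cap(\alpha+\fa_{-\rho})\neq\emptyset .
\end{equation}

\begin{lemma}\label{twist}
Suppose $\phi_0\neq1$. Let $Y\in\fk^*$ and $1+x\in K$, with $(Y-\beta_0)x\in\fa_{(-d/2)+}$. Then $\phi_0(\det(1+x))=\psi(\beta_0\tr x)$.
\end{lemma}

\begin{proof}
We have
\[
1-\beta_0^{-1}(Y-\beta_0)x=\bigl(1-\beta_0^{-1}Yx(1+x)^{-1}\bigr)(1+x).
\]
Since $x(1+x)^{-1}\in\fk$, the first factor on the right has determinant in $1+\fp^{d+1}$, by \eqref{level}. The left side lies in $1+\fa_{(d/2)+}$, where $\phi_0(\det(1+a))=\psi(\beta_0\tr a)$. Therefore $\phi_0(\det(1+x))=\psi(\tr(\beta_0-Y)x)$, and $\psi(\tr Yx)=1$.
\end{proof}

\begin{lemma}\label{necessary}
If $\lambda^{J\cap K}\neq0$, then \eqref{star} holds.
\end{lemma}

\begin{proof}
The hypothesis implies that $\theta$ is trivial on $H^1\cap K$. We have $0\in\fk^*\cap(\alpha+\fa_{-d})$. Suppose that $t>\rho$ and $Y\in\fk^*\cap(\alpha+\fa_{-t})$, and let $x\in\fk\cap\fa_t$. Then $(Y-\beta_0)x\in\fa_{\min(0,t-r_1)}$, so Lemma \ref{twist} applies if $\phi_0\neq1$. In either case \eqref{top} gives $\psi(\tr\alpha x)=\theta(1+x)=1$. Hence
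\[
\alpha\in(\fk\cap\fa_t)^*=\fk^*+\fa_{(-t)+}.
\]
The lemma follows by descending through the finitely many jumps $t\in(\rho,d]$.
\end{proof}

\subsection{Eigenvalues}
The next estimate is what allows a truncated logarithm in case (c).

\begin{proposition}\label{eigen}
In case (c), suppose that \eqref{star} holds, and let $x\in\fk\cap\fj$. Then $\nu(\pr_ix)\geqslant r_i/n$ for $0\leqslant i\leqslant s$.
\end{proposition}

\begin{proof}
We extend scalars to $\overline F$, keeping the same notation, and diagonalize $E_{s+1}$ by its $n$ embeddings. Since $E_{s+1}/F$ is tame, $\fa_t$ becomes the set of matrices with entries of valuation at least $t$. The algebra $B_i$ is block diagonal, with blocks of size $k_i=n/[E_i:F]$, and $\pr_i$ takes the block diagonal part. We write $\varpi^t$ for a scalar of valuation $t$.

\emph{Step 1. Let $i\geqslant1$, $r>0$, $b\in\fb_{i,0}$ and $z\in b+\fa_{r/2}$. Then $\nu(z)\geqslant r/n$ if and only if $\nu(b)\geqslant r/n$.}

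Put $c=\min(\nu(b),r/n)$, and define a valuation on $\overline F{}^n$ by
\[
v'(w)=\min_{0\leqslant j<k_i}\bigl(v(b^jw)-jc\bigr).
\]
Then $v-(k_i-1)c\leqslant v'\leqslant v$. By the Cayley--Hamilton theorem in each block, $b$ raises $v'$ by at least $c$. The operator $z-b$ raises $v'$ by at least $r/2-(k_i-1)c$. Since $k_i\leqslant n/2$, this number is at least $c$, so $\nu(z)\geqslant c$. If $\nu(b)<r/n$, it is greater than $c=\nu(b)$. In that case $b^j$ has operator valuation exactly $jc$ for all $j$, while $z^j-b^j$ has larger valuation. So $\nu(z)=c<r/n$.

\emph{Step 2.} Let $\mathfrak z_i$ be the centre of $\fb_{i,0}$. Define subrings $\mathcal O_i\subseteq\mathcal R_i\subseteq\fj\cap B_i$ by descending induction:
\[
\mathcal R_s=\fb_{s,0},\qquad \mathcal O_i=\mathfrak z_i+\varpi^{r_i-r_{i+1}}\mathcal R_i,\qquad \mathcal R_{i-1}=\mathcal O_i+\fb_{i-1,r_i/2}.
\]
We claim that \emph{if $b\in\fj\cap B_i$ and $\nu(b)\geqslant r_i/n$, then $\nu(ub)\geqslant r_i/n$ for all $u\in\mathcal O_i$.}

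We argue by descending induction on $i$, and first show that
\begin{equation}\label{weak}
\nu(wb)\geqslant r_{i+1}/n\qquad(w\in\mathcal R_i).
\end{equation}
This is clear for $i=s$. For $i<s$, modulo $\fa_{r_{i+1}/2}$ we have $b\equiv b'=\pr_{i+1}b$ and $w\equiv w'$ for some $w'\in\mathcal O_{i+1}$. Step 1 gives $\nu(b')\geqslant r_{i+1}/n$, and induction gives $\nu(w'b')\geqslant r_{i+1}/n$. A second use of Step 1 gives \eqref{weak}.

Now write $u=z+\varpi^{r_i-r_{i+1}}w$ with $z\in\mathfrak z_i$ and $w\in\mathcal R_i$. For $1\leqslant j\leqslant n$, let $P_j(T)$ be the $j$-th elementary symmetric function of the eigenvalues of $(z+Tw)b$. By \eqref{weak}, this polynomial has valuation at least $jr_{i+1}/n$ at every integral $T$. The residue field of $\overline F$ is infinite, so all its coefficients satisfy the same bound. Its constant term has valuation at least $jr_i/n$, because $z$ is integral and commutes with $b$. Since
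\[
jr_{i+1}/n+(r_i-r_{i+1})\geqslant jr_i/n,
\]
we get $v(P_j(\varpi^{r_i-r_{i+1}}))\geqslant jr_i/n$ for all $j$. This proves the claim.

\emph{Step 3.} Let $Y$ lie in the intersection \eqref{star}. By descending induction, $\varpi^{r_i}(\beta_i+\dots+\beta_{s+1})\in\mathcal O_i$. It follows that $u=\varpi^dY$ lies in $\mathcal O_0$. It has unit determinant, so $u^{-1}\in\mathcal O_0$ by the Cayley--Hamilton theorem. By \eqref{level} we have $\nu(ux)>d=r_0$, and Step 2 gives $\nu(x)\geqslant r_0/n$. Finally $x-\pr_ix\in\fa_{r_i/2}$ for $i\geqslant1$, so Step 1 completes the proof.
\end{proof}

\subsection{The character of $\kappa$}
Choose an $\fo_E$-basis of $\fo_{E_{s+1}}$. It splits $F^n$ into $k$ lines over $E$. Let $P=MN$ be the corresponding block upper triangular subgroup of $G$, and put $\fn=N-1$. Each of $\fj$, $\fj^1$ and $\fh^1$ is the sum of its blocks, and $\theta$ is trivial on $H^1\cap N$. Put
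\[
\fh'=\fh^1+\fj\cap\fn,\qquad H'=1+\fh'=(J\cap N)H^1,
\]
and extend $\theta$ to a character $\theta'$ of $H'$ trivial on $J\cap N$. We extend $\theta'$ by zero outside $H'$.

The space $W$ is the sum of its lower, diagonal and upper parts $W^-$, $W^0$ and $W^+$. Under the pairing in (T1), $W^\pm$ is orthogonal to $W^0\oplus W^\pm$. Hence $W^0$ is non-degenerate, $|W^-|=|W^+|$, and $(W^0\oplus W^+)^\perp=W^+$.

Below, integrals over $J$ and $J^1$ are taken against probability measures. The next lemma is a variant of standard facts about $\kappa$; compare \cite[\S7.2]{BK} and \cite[\S4]{PS}.

\begin{lemma}\label{kappa}
For $x\in\fh'+\fj^1$ we have $\displaystyle\frac{\tr\kappa(1+x)}{\dim\kappa}=\int_{J^1}\theta'(1+jxj^{-1})\,dj$.
\end{lemma}

\begin{proof}
The space $\kappa^{J^1\cap N}$ has dimension $|W|^{1/2}/|W^+|=|W^0|^{1/2}$, so it is irreducible under $J^1\cap M$. Choose $z$ in the centre of $M$ with $z(J\cap N)z^{-1}\subseteq H^1\cap N$. By (T2), $z$ intertwines $\kappa$. Hence $\kappa$ has a non-zero $(J\cap N)$-invariant linear form, and so $\kappa^{J\cap N}\neq0$. This space is stable under $J^1\cap M$, so it equals $\kappa^{J^1\cap N}$.

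By Frobenius reciprocity, $\kappa|_{H'J^1}$ occurs $|W|^{1/2}/|W^+|$ times in $\ind_{H'}^{H'J^1}\theta'$. The latter has dimension $|W|/|W^+|$, so it is a multiple of $\kappa|_{H'J^1}$. The lemma is now the formula for an induced character.
\end{proof}

\begin{lemma}\label{linear}
If \eqref{star} holds, then $\theta'(1+x)=\psi(\tr\beta\lg x)$ for all $x\in\fk\cap\fh'$.
\end{lemma}

\begin{proof}
Let $Y$ lie in the intersection \eqref{star}. In case (a) we have $\theta'=\phi_0\circ\det$ and $(Y-\beta_0)x\in\fa_0$. The assertion is trivial if $\phi_0=1$, and is Lemma \ref{twist} otherwise.

In case (b) we have $\fh'=\fp_E+\fa_{\rho+}$. Write $x=e+y$ accordingly. If $v(e)\leqslant\rho$, then $Yx\in\alpha e(1+\fa_{0+})$, so $\nu(Yx)=v(e)-d<0$. This contradicts \eqref{level}. Hence $x\in\fa_{\rho+}$ and $(Y-\beta_0)x\in\fa_{(-\rho)+}$, and we conclude by \eqref{top} and Lemma \ref{twist}.

In case (c), let $u\in J\cap N$ and $h\in H^1$. Then $u-\pr_iu\in\fa_{r_i/2}$ and $h-\pr_ih\in\fa_{(r_i/2)+}$, so
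\[
\pr_i(uh)\equiv\pr_i(u)\pr_i(h)\pmod{\fb_{i,r_i+}}.
\]
As $\pr_iu$ is unipotent, \eqref{product} also holds for $\theta'$ on $H'$.

Fix $i$ with $\phi_i\neq1$, and put $b=\pr_ix$. By Proposition \ref{eigen}, $\nu(b)\geqslant r_i/n>r_i/p$. Hence $\lg(\det_{B_i}(1+b)-1)$ and $\tr_{B_i/E_i}\lg b$ differ by an element of valuation greater than $r_i$. By \eqref{refine},
\[
\phi_i({\det}_{B_i}(1+b))=\psi(\tr\beta_i\lg b).
\]
It remains to check that $\tr\beta_ix^j\equiv\tr\beta_ib^j\pmod\fp$. Expand $x^j$ in $b$ and $x-b$. A term with one factor $x-b$ contributes zero, since $x-b$ is orthogonal to $B_i$. For terms with at least two such factors, use
\[
b\in\fa_0\cap\fn+\fa_{0+},\qquad x-b\in\fa_{r_i/2}\cap\fn+\fa_{(r_i/2)+}.
\]
Such a term lies in $\fn+\fa_{r_i+}$, so its trace against $\beta_i$ lies in $\fp$.
\end{proof}

\subsection{The Fourier transform of the orbit}
For $x\in A$ put
\[
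\Phi(x)=\int_J\psi(\tr\alpha jxj^{-1})\,dj,\qquad \Phi_1(x)=\int_{J^1}\psi(\tr\beta jxj^{-1})\,dj .
\]
Both functions are invariant under conjugation by $J$. The first part of the next lemma is a stationary phase argument, dual to the successive approximation used in \cite{GKM}.

\begin{lemma}\label{fourier}
\begin{enumerate}
\item If $x\notin\fj$ and $\nu(x)\geqslant0$, then $\Phi(x)=0$.
\item If $x\in\fj$ and $\overline x$ is singular, then $\Phi(x)=\Phi_1(x)\,\chi_\tau(1+\overline x)/\dim\tau$.
\item If $x\in\fh'+\fj^1$, then the set of $j$ with $jxj^{-1}\notin\fh'$ contributes zero to $\Phi_1(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t>0$ be minimal with $x\in\fj_{-t}$. The hypotheses and $t$ are invariant under $J$. So it suffices to show that the corresponding integral over the subgroup $1+\fj_t$ vanishes. For $y\in\fj_t$ we have $(1+y)^{-1}x-x\in\fj_0$, so \eqref{pairing} gives
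\[
\tr\alpha(1+y)^{-1}x(1+y)=\tr\alpha x+\tr\alpha[(1+y)^{-1}x,y]\equiv\tr\alpha x+\tr\alpha[x,y]\pmod\fp .
\]
We must therefore show that the character $y\mapsto\psi(\tr\alpha[x,y])$ of $\fj_t$ is non-trivial.

Suppose that it is trivial, and write $x=\sum x_i$ with $x_i\in\fb_{i,r_{i+1}/2-t}$. Let $i<s$, or let $i=s$ and $k>1$. Then $E_i/F$ is tame. By \eqref{pairing}, we have $\psi(\tr y[\beta_{i+1},x_i])=1$ for all $y\in\fb_{i,r_{i+1}/2+t}$. Duality in $B_i$ gives $[\beta_{i+1},x_i]\in\fb_{i,(-r_{i+1}/2-t)+}$. Since $\beta_{i+1}$ is minimal over $E_i$, this implies \cite[\S1.4]{BK} that
\[
x_i\in\fb_{i+1,r_{i+1}/2-t}+\fb_{i,(r_{i+1}/2-t)+}.
\]
Thus $x_i\in\fj_{(-t)+}$ for $i<s$, and $x_s\in E_{s+1}+\fj_{(-t)+}$. The last inclusion also holds when $k=1$, since then $B_s=E_{s+1}$. By the minimality of $t$, we obtain $x\in e+\fa_{(-t)+}$ with $e\in E_{s+1}$ of valuation $-t$. Hence $\nu(x)=-t<0$, a contradiction.

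(2) Write $j=uj_1$ with $u\in\fb_{s,0}^\times$ and $j_1\in J^1$. As $u$ commutes with $\beta$,
\[
\psi(\tr\alpha jxj^{-1})=\psi(\tr\beta j_1xj_1^{-1})\,\psi(\tr\beta_{s+1}uxu^{-1}).
\]
If $k=1$, then $\beta_{s+1}=0$ and $\overline x=0$, and we are done. Otherwise $E/F$ is tame, so $\psi\circ\Tr_{E/F}$ induces a non-trivial character of $\mathbb F$. Average over $u$ and apply Lemma \ref{finite} to the class of $\overline{\beta_{s+1}}$.

(3) The group $J^1$ normalizes $\fh'+\fj^1$, and $J^1\cap P$ normalizes $\fh'$. So it suffices to show that the integral over $J^1\cap P$ vanishes when $x\notin\fh'$. Write $x=x'+w$ with $x'\in\fj\cap\fn$ and $w\in\fj^1$. For $1+y\in J^1\cap P$,
\[
\tr\beta(1+y)x(1+y)^{-1}=\tr\beta x+\tr[\beta,y]x(1+y)^{-1}\equiv\tr\beta x+\tr\beta[y,w]\pmod\fp .
\]
Here $x'$ contributes the trace of an element of $\fn$, and we have used \eqref{pairing} together with $w(1+y)^{-1}-w\in\fh^1$. The image of $w$ in $W$ is not in $W^+=(W^0\oplus W^+)^\perp$. So the resulting character of $y$ is non-trivial.
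\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $S=J\cap K$. If \eqref{star} fails, then $\lambda^S=0$ by Lemma \ref{necessary}, and no $J$-conjugate of $\alpha$ lies in $\fk^*$. Both sides of the formula are then zero. So assume \eqref{star}.

Let $\mathcal N$ be the set of $x\in\fk\cap\fj$ with $\overline x$ nilpotent. The polynomial $\lg$ has an inverse under composition in $\fo[[T]]$. Hence it permutes $\mathcal N$, and it permutes the image of $\mathcal N$ modulo each ideal $\varpi^i(\fk\cap\fj)$. So it preserves the measure on $\mathcal N$. For the same reason, a topologically nilpotent $x$ lies in the ring $\fh'$ if and only if $\lg x$ does. We claim that
\begin{equation}\label{character}
\tr\lambda(1+x)=\dim(\lambda)\,\Phi(\lg x)\qquad(x\in\mathcal N).
\end{equation}
Conjugating $x$ and $\fk$ by an element of $J$, we may suppose that $\overline x$ is strictly upper triangular, so that $x\in\fh'+\fj^1$. Use Lemma \ref{kappa}, then Lemma \ref{linear} for the levels $j\fk j^{-1}$, and then Lemma \ref{fourier}(3). This gives
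\[
\tr\kappa(1+x)=\dim(\kappa)\,\Phi_1(\lg x).
\]
The nilpotent matrices $\overline x$ and $\lg\overline x$ are conjugate, so Lemma \ref{fourier}(2) yields \eqref{character}.

By Lemma \ref{finite}, the character of $\lambda$ vanishes on $S\smallsetminus(1+\mathcal N)$. By \eqref{level} and Lemmas \ref{finite} and \ref{fourier}, $\Phi$ vanishes on $\fk\smallsetminus\mathcal N$. Therefore
\[
\vol(S)\dim\lambda^S=\dim(\lambda)\int_{\mathcal N}\Phi(\lg x)\,dx=\dim(\lambda)\int_\fk\Phi(x)\,dx .
\]
By orthogonality of additive characters, the last integral equals
\[
\frac{\vol(\fk)}{\vol(J)}\,\vol\{j\in J:j^{-1}\alpha j\in\fk^*\}.
\]
Divide by $\vol(S)$ and identify $J/S$ with $JK/K$. This proves the theorem.\qed

\section{Newforms and oldforms for the conductor subgroups}

We keep the hypotheses of Theorem \ref{main}, and write matrices in the basis $1,\alpha,\dots,\alpha^{n-1}$ of $E_{s+1}$. For integers $a_1>\dots>a_{n-1}>a_n=0$, put $t_a=\diag(\varpi^{a_1},\dots,\varpi^{a_n})$.

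\begin{cor}\label{old}
For $m\geqslant1$, the double cosets $\bJ t_aK_n(m)$ are distinct, and
\[
\pi^{K_n(m)}=\bigoplus_{a_1<m-nd}\pi^{K_n(m)}[t_a],
\]
with each summand of dimension one. In particular $c(\pi)=n(1+d)$, and the newform is unique up to scalar and is supported on $\bJ\Sigma_nK_n(c(\pi))$.
\end{cor}

\begin{proof}
Let $\fk=\fk_{(0,\dots,0,m)}$. Then $\fk^*$ consists of the matrices with last column in $\fp^{1-m}$ and all other entries in $\fp$. The last column of the companion matrix $\alpha$ has entries of valuation at least $-nd$. So the last column of $t_a^{-1}\alpha t_a$ has entries of valuation at least $-a_1-nd$, and its other non-zero entries are $\varpi^{a_j-a_{j+1}}$. By Theorem \ref{main}, each of the $\binom{m-nd-1}{n-1}$ listed summands is non-zero. Here we read the binomial coefficient as zero for $m<n(1+d)$.

A complex cuspidal representation of depth $d$ has conductor $c=n(1+d)$ \cite{Bus}, and for $m\geqslant c$ its $K_n(m)$-fixed space has dimension $\binom{m-c+n-1}{n-1}$ \cite{Ree}. By Proposition \ref{modl}, $\pi^{K_n(m)}$ has the same dimension. It therefore suffices to show that the lattices $t_a\fo^n$ lie in distinct $\bJ$-orbits.

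Put $\gamma=\alpha^{-1}$, which is integral, and $b_i=a_{n-i}$. Up to the common factor $\alpha^{n-1}$, our lattice is $L=\bigoplus_{i=0}^{n-1}\fp^{b_i}\gamma^i$, where $0=b_0<b_1<\cdots$. As in \cite{Oku}, choose a monic $f_i\in\fo[T]$ of degree $i$ for which $w_i=v(f_i(\gamma))$ is maximal. Then $0=w_0\leqslant w_1\leqslant\cdots$.

The elements $f_i(\gamma)$ are orthogonal for $v$. Indeed, suppose that the terms of least valuation in some $\sum c_if_i(\gamma)$ cancel. Keep only those terms, and divide by the coefficient of the largest remaining index $i$. The result is a monic integral polynomial in $\gamma$ of degree $i$ and valuation greater than $w_i$, which is impossible.

So $L$ has the orthogonal basis $\varpi^{b_i}f_i(\gamma)$. Its valuations $b_i+w_i$ increase strictly from $0$. The sum of the first $j$ of them is the least valuation on $\bigwedge^jL$, so they depend only on $L$. An element of $\bJ$ shifts all valuations by one constant. Hence the $\bJ$-orbit determines the $b_i$.
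\end{proof}

The contragredient $\ind_\bJ^G\bl^\vee$ is attached to $-\alpha$, so its fixed vectors lie on the same double cosets. It follows that the matrix coefficient of the two newforms is supported on $K_n(c)\Sigma_n^{-1}\bJ\Sigma_nK_n(c)$, where $c=c(\pi)$. In depth zero this is the support statement of \cite[\S5.1]{GK}.

\section{Small residue characteristic}\label{small}

We now drop the assumption $p>n$, and prove the following.

\begin{thm}\label{counter}
For every $F$ and $R$ there is a cuspidal $R$-representation as in case \textup{(c)}, of depth $3$ and with $p\nmid n$, which has the following property. For every $Y\in\fa_{(-4)+}$ there are lattices $L'\subsetneq L$ such that the level $\fk=\Hom_\fo(L,L')$ satisfies
\[
Y\in\fk^*\qquad\text{and}\qquad\lambda^{J\cap K(\fk)}=0 .
\]
\end{thm}

This implies Theorem B. The levels $\Hom_\fo(L,L')$ are exactly the conjugates of the $\fk_\mu$. The level $\fp^4\End_\fo(\fo_{E_{s+1}})$ lies in $\fa_{3+}$, so its group acts trivially on $\lambda$, and its dual lies in $\fa_{(-4)+}$. By \eqref{mackey}, a set $\Omega$ as in Theorem B would therefore contain some $Y\in\fa_{(-4)+}$. Theorem \ref{counter} then gives a contradiction.

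To prove Theorem \ref{counter}, we shall find $x\in\fh^1$ with $\theta(1+x)\neq1$ such that the words in $x$ and $\varpi^{-1}Yx$ form a bounded set.

\subsection{A matrix over a free algebra}
Let $\sX$ and $\sZ$ be non-commuting variables, and put $\sS_a=\sum_{i+j=a}\sX^i\sZ\sX^j$. Call the elements $\sX^a$ for $a\geqslant1$ and $\sS_a$ for $a\geqslant0$ \emph{basic}. Fix $\delta\in\varpi^3\fo$ with $\psi(\varpi^{-3}\delta)\neq1$.

\begin{lemma}\label{free}
There is a square matrix $T$ over $\fo\langle\sX,\sZ\rangle$ such that $1-T$ is invertible, every entry of $T$ is a $\fp^2$-linear combination of basic elements, and $T$ has exactly one non-zero diagonal entry, namely $\delta\sS_{p-1}$.
\end{lemma}

\begin{proof}
Modulo commutators with $\sX$, we have $\sX^i\sZ\sX^j\equiv\sZ\sX^{i+j}$. So there is $h\in\mathbb Z\langle\sX,\sZ\rangle$, homogeneous of degree one in $\sZ$, with
\[
h\sX-\sX h=\sS_{p-1}-p\sZ\sX^{p-1}.
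\]
The matrices
\[
1+\begin{pmatrix}-h\sX&h\\-\sX h\sX&\sX h\end{pmatrix},\qquad 1+\begin{pmatrix}h\sX&-h\sX\\h\sX&-h\sX\end{pmatrix}
\]
are conjugates of elementary matrices, so they are invertible. Multiply them together, and then by two elementary matrices which cancel the off-diagonal terms of degree one in $\sZ$. Finally, substitute $\delta\sZ$ for $\sZ$. We obtain an invertible matrix $1-T_0$, where
\[
T_0=\diag(0,\ \delta\sS_{p-1}-p\delta\sZ\sX^{p-1})+(\text{terms of degree at least $2$ in }\sZ).
\]

We have $\sX^a\sZ=\sS_a-\sS_{a-1}\sX$. Applying this from left to right, a word of degree $j\geqslant2$ in $\sZ$ becomes an integral combination of products of $j$ or $j+1$ basic elements. Its coefficient in $T_0$ has valuation at least $3j\geqslant2(j+1)$. Also $v(p\delta)\geqslant4$. So, apart from $\delta\sS_{p-1}$, the entries of $T_0$ are sums of terms $(c_1u_1)\cdots(c_mu_m)$ with $m\geqslant2$, $c_i\in\fp^2$ and $u_i$ basic.

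We now use Higman's linearization \cite{Hig}. For each such term, in position $(i,j)$, adjoin $m-1$ new indices forming a path from $i$ to $j$. Replace the term by the entries $c_1u_1,\dots,c_mu_m$ along this path, and call the resulting matrix $T$. The block of $1-T$ on the new indices is unipotent, and its Schur complement is $1-T_0$. So $1-T$ is invertible. No new diagonal entries have been created.
\end{proof}

Let $\sigma$ be the size of $T$, and let $l$ be the largest degree of an entry. Let $E_1/F$ be unramified of degree $f>l$, with $p\nmid f$. Choose a unit $\zeta\in E_1$ generating the residue field extension, and put $\beta_1=\varpi^{-3}\zeta$. Let $V_0$ be the $E_1$-vector space with basis $e_{i,j}$, for $1\leqslant i\leqslant\sigma$ and $1\leqslant j\leqslant l$. Let $N_0$ be the $E_1$-linear map $e_{i,j}\mapsto e_{i,j+1}$, where $e_{i,l+1}=0$. Elements of $\End_F(E_1)$ act diagonally on $V_0$ and commute with $N_0$. Integrality on $V_0$ refers to the $\fo_{E_1}$-span of the basis.

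\begin{lemma}\label{nilpotent}
Let $b\in\End_\fo(\fo_{E_1})$ with $b\equiv\zeta\pmod\fp$. There is $y\in\End_F(V_0)$, with $\varpi^{-2}y$ integral, such that $x=N_0+y$ has the following properties.
\begin{enumerate}
\item All words of length $D=\dim_FV_0$ in $x$ and $bx$ vanish.
\item $\psi(\tr\beta_1(1+N_0)^{-1}y)\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $b^h(1)$, for $0\leqslant h<f$, form a basis of $\fo_{E_1}$. Define $\varphi_{i'ij}:E_1\to F$ by sending $1$ and $b(1)$ to the coefficients of $\sX^j$ and $\sS_{j-1}$ in $T_{i'i}$, and the other basis vectors to zero. Define $\varphi:V_0\to F^\sigma$ by $ue_{i,j}\mapsto(\varphi_{i'ij}(u))_{i'}$. Let $\iota:F^\sigma\to V_0$ send the $i$-th standard vector to $e_{i,1}$. We take $y=\iota\varphi$.

Put $z=\sX+b\sZ$, where the variables commute with operators. Then $z^j=\sX^j+b\sS_{j-1}+\cdots$, and the omitted terms involve $b^2,\dots,b^j$. Hence $\varphi(1-zN_0)^{-1}z\iota=T$. A matrix $1-CC'$ is invertible if and only if $1-C'C$ is, so
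\[
1-zx=(1-zN_0)\bigl(1-(1-zN_0)^{-1}z\iota\varphi\bigr)
\]
is invertible over $F\langle\sX,\sZ\rangle$. Its inverse $\sum_m(zx)^m$ is therefore a polynomial. The coefficients of $(zx)^m$ are the words of length $m$ in $x$ and $bx$. So these two operators generate a nilpotent algebra, which gives (1).

Next, $\tr\beta_1N_0^{j-1}y=\sum_i\varphi_{iij}(\beta_1)$. This vanishes unless $j=p$, and in that case it is congruent to $\varpi^{-3}\delta$ modulo $\fp$. This gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Let $e$ be a large integer prime to $p$. Put $F'=F(\xi)$ with $\xi^e=\varpi$, and $E_2=E_1\otimes_FF'$. We take data as in case (c), with $s=2$, $k=1$, $\phi_0=1$, with $\beta_1$ as above, and with $\beta_2=\xi^{-1}$. Thus $n=ef$, $r_1=3$ and $r_2=1/e$. Suppose that $N_1\in\fb_{1,2/e}$ is nilpotent and $y_1\in\fa_{(3/2)+}$. Then $N_1+y_1\in\fh^1$, and \eqref{product} gives
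\begin{equation}\label{value}
\theta(1+N_1+y_1)=\theta\bigl(1+(1+N_1)^{-1}y_1\bigr)=\psi(\tr\beta_1(1+N_1)^{-1}y_1).
\end{equation}
Let $Y\in\fa_{(-4)+}$.

\emph{Step 1: a block diagonal compression of $Y$.} Fix an integer $C$. We claim that if $e$ is large in terms of $C$ and $f$, then there are $w_a\in F'$ and $\omega_a\in\Hom_F(F',F)$, for $1\leqslant a\leqslant C$, such that:
\begin{enumerate}
\item[(i)] the valuations $v(w_a)$ lie in $[0,1/2)$ and increase by at least $2/e$ at each step;
\item[(ii)] $\omega_a$ lowers valuations by at most $v(w_a)$, and $(\omega_a(w_{a'}))$ is the identity matrix;
\item[(iii)] $(1\otimes\omega_a)Y(1\otimes w_{a'})=0$ in $\End_F(E_1)$ whenever $a\neq a'$.
\end{enumerate}
Choose non-adjacent intervals of integers $I_1<\dots<I_C$ in $[0,e/2)$, each with more than $2f^2C$ elements. We construct $w_a$ in the span of the $\xi^u$ with $u\in I_a$, and $\omega_a$ in the span of the corresponding dual basis vectors. Given the earlier choices, (iii) imposes at most $f^2C$ linear conditions on each of $w_a$ and $\omega_a$.

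The $\xi^u$ have distinct valuations modulo $\mathbb Z$. So for all but at most $f^2C$ values of $u\in I_a$, some solution $w_a$ has leading term $\xi^u$. The same holds for $\omega_a$ and the dual basis. Choose a common value of $u$. Then $\omega_a(w_a)\in1+\fp$, and rescaling $\omega_a$ proves the claim.

The diagonal blocks $Y_a=(1\otimes\omega_a)Y(1\otimes w_a)$ lie in $\fp^{-3}\End_\fo(\fo_{E_1})$. Take $C$ so large, independently of $Y$, that $\sigma l$ of these blocks must be congruent modulo $\fp^{4D}$. Keep only the corresponding indices, and match them in increasing order with the pairs $(i,j)$ in lexicographic order. The $w_a$ and $\omega_a$ then define $E_1$-linear maps
\[
\mathbf i:V_0\to E_2,\qquad\mathbf r:E_2\to V_0,\qquad\text{with}\quad \mathbf r\mathbf i=1,\quad Y_0:=\mathbf rY\mathbf i=\bigoplus_aY_a .
\]

\emph{Step 2: the element $x$.} We find $x_0\in\End_F(V_0)$ such that the words in $x_0$ and $\varpi^{-1}Y_0x_0$ are bounded, and such that $x=\mathbf ix_0\mathbf r$ lies in $\fh^1$ with $\theta(1+x)\neq1$. Let $b=\varpi^3Y_a$ for one of the retained indices $a$.

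Suppose first that $b\equiv c\zeta\pmod\fp$ for some $c\in\fo^\times$. Take $x_0=N_0+y$ from Lemma \ref{nilpotent}, applied to $c^{-1}b$. The words of length $D$ in $x_0$ and $\varpi^{-1}Y_ax_0$ vanish, and both operators become integral on multiplication by $\varpi^4$. Since $Y_0\equiv Y_a\pmod{\fp^{4D}}$, the words of length $D$ in $x_0$ and $\varpi^{-1}Y_0x_0$ are integral. So the set of all words is bounded. By (i) and (ii), $\mathbf iN_0\mathbf r$ is a nilpotent element of $\fb_{1,2/e}$, and $\mathbf iy\mathbf r\in\fa_{(3/2)+}$. Hence $\theta(1+x)\neq1$, by \eqref{value} and Lemma \ref{nilpotent}(2).

Otherwise, there is $u\in\fo_{E_1}$ such that $\zeta u$ is not a scalar multiple of $b(u)$ modulo $\fp$. Choose $\varphi\in\Hom_\fo(\fo_{E_1},\fo)$ with $\varphi(b(u))\in\fp$ and $\psi(\varphi(\zeta u))\neq1$. Let $x_0$ be the rank one operator $\varpi^3u\otimes\varphi$ on the block $a$, and zero on the others. The scalars $\varpi^3\varphi(u)$ and $\varpi^{-1}\varphi(b(u))$ are integral, so the words are again bounded. Moreover $x\in\fa_3$, and \eqref{value} gives $\theta(1+x)=\psi(\varphi(\zeta u))\neq1$.

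\emph{Step 3: the level.} A non-empty word in $x$ and $\varpi^{-1}Yx$ has the form $\mathbf ix_0w\mathbf r$ or $\varpi^{-1}Y\mathbf ix_0w\mathbf r$, where $w$ is a word in $x_0$ and $\varpi^{-1}Y_0x_0$. These words are therefore bounded, so some lattice $L$ is stable under both $x$ and $\varpi^{-1}Yx$. Put $L'=xL+\fp^tL$ with $t$ large. Then $YL'\subseteq\fp L$, and $L'\neq L$ because $x$ is topologically nilpotent.

For $\fk=\Hom_\fo(L,L')$ we now have $Y\in\fk^*$ and $1+x\in H^1\cap K(\fk)$. The element $1+x$ acts on $\lambda$ by the scalar $\theta(1+x)\neq1$. Hence $\lambda^{J\cap K(\fk)}=0$.\qed

\end{document}
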